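\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\cla}{\mathcal A}
\newcommand{\clb}{\mathcal B}
\newcommand{\clc}{\mathcal C}
\newcommand{\cld}{\mathcal D}
\newcommand{\clh}{\mathcal H}
\newcommand{\clp}{\mathcal P}
\newcommand{\clr}{\mathcal R}
\newcommand{\clw}{\mathcal W}
\newcommand{\afa}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\dist}{dist}
\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}

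\begin{document}

\title{Gelfand Duality and the Existence of\\
$C^*$-algebras Generated by Semiregular Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\centerline{\bf Abstract}

A space with an action of the unitary group of a Hilbert space is shown to
be the space of representations of a separable $C^*$-algebra if and only if
it satisfies four axioms and is locally compact in a suitable sense. This
extends Gelfand duality to all separable $C^*$-algebras. It follows that a
class of self-adjoint representations of a countably generated $*$-algebra
comes from a universal family of semiregular operators on a $C^*$-algebra
exactly when it is locally compact for graph convergence. An algebra
generated by regular operators is always an essential ideal in the unital
algebra generated by their $z$-transforms. The quantum complex plane is
among the examples discussed.\\[2ex]
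{\bf AMS Subject Classification No.:} 46L85, 46L08, 47L60
\end{quotation}

\section{Introduction}

A noncompact quantum space is usually given by unbounded generators and
relations. Following Woronowicz (\cite{wo1}, \cite{wo2}), one looks for a
$C^*$-algebra on which the generators act, and whose representations are the
well-behaved solutions of the relations. The generators are then
{\em semiregular}, that is, densely defined with densely defined adjoints.
In favourable cases they are {\em regular}, and can be recovered from their
$z$-transforms $T(I+T^*T)^{-1/2}$. Pal studied the gap between these notions
in \cite{pa1} and \cite{pa2}. He proved that $S^{**}$ is regular whenever
$S$ is closed and semiregular on an essential extension of the compacts by a
unital or abelian algebra, which covers the quantum complex plane. Pierrot
(\cite{pi}) and Kaad and Lesch (\cite{kl}) later showed that regularity can
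always be tested in Hilbert space representations. All these results take
the algebra as given. The question that comes before them is `when is there
a $C^*$-algebra at all?'

Meyer (\cite{me}) made this question precise with his notion of a
$C^*$-hull. He treated commutative $*$-algebras, where the issue is local
compactness of a space of characters, and, building on \cite{ss}, he
constructed hulls for graded algebras by induction. The commutative answer
rests on Gelfand duality, of which only one half has been available in
general. Takesaki (\cite{ta}) and Bichteler (\cite{bi}) recover a
$C^*$-algebra from its space of representations, and Woronowicz (\cite{wo2})
does the same for multipliers, regular operators and morphisms. The other
half should say which spaces occur. Results in this direction start from
objects that already carry many continuous functions. These are compact
domains of tuples of bounded operators in Kruszy\'nski and Woronowicz
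(\cite{kw}; see also \cite{lo}), and compact convex subsets of locally convex
spaces in Alfsen, Hanche-Olsen and Shultz (\cite{ahs}). Semiregular operators
provide no such functions, because their $z$-transforms need not depend
continuously on the representation.

In the present paper we prove the other half for separable algebras. We
define a {\em quantum space} to be a topological space with an action of the
unitary group, subject to four axioms. No algebra, linear structure or
coordinate function is assumed. Theorem~\ref{main} says that the spaces of
representations of separable $C^*$-algebras are exactly the locally compact
quantum spaces. From this we obtain, in theorem~\ref{hull}, a necessary and
sufficient condition for a class of representations of a countably generated
$*$-algebra to have a $C^*$-hull satisfying Meyer's local--global principle.
For self-adjoint representations the four axioms are automatic, and the
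condition is local compactness alone. Sections~2 and~3 contain the
preparations. In section~4 we prove the duality and show that the least
obvious axiom cannot be dropped. Section~5 deals with semiregular and regular
generators, and section~6 with examples. We assume the elements of
$C^*$-algebra and Hilbert module theory, as in \cite{pe} and \cite{la}.

How does compactness produce continuous functions? The stabilizers of the
action determine a von Neumann algebra $\clw$. Local compactness lets us
attach a limit in $\clw_*$ to each bounded family in $\clw_*$ and each
ultrafilter. The main work is to show that these limits can be iterated and
are unchanged by averaging. They then define a projection of $\clw^*$ onto
$\clw_*$ with weak$^*$ closed kernel, and the annihilator of this kernel is
the required algebra. This last step is Dixmier's criterion for a Banach
space to be a dual (\cite{di}). The use of ultraproducts for reconstruction
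is in the spirit of Makkai (\cite{ma}), and the use of projections as subsets
follows Akemann (\cite{ak}).

\medskip\noindent{\bf Notations.}
$\clh$ is a separable infinite dimensional Hilbert space, and $U(\clh)$ has
the strong topology. Finite and countable sums of copies of $\clh$, such as
$\clh\otimes\ell_2$, are identified with $\clh$; nothing will depend on how.
The inclusions of the summands are $v_1,v_2,\ldots$, and the basis of $\ell_2$
is $\delta_1,\delta_2,\ldots$. Inner products are linear in the second
variable. For a $C^*$-algebra $\cla$, $\Rep(\cla)$ is the space of
nondegenerate representations on $\clh$ with pointwise strong convergence,
on which $U(\clh)$ acts by conjugation. $S_0(\cla)$ is the weak$^*$ compact
set of positive functionals of norm at most one. A {\em morphism} from $\cla$
to $\clb$ is a nondegenerate $*$-homomorphism $\cla\to M(\clb)$. We often use
the fact that two finite families in $\clh$ with close Gram matrices can be
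brought close to each other by a unitary.

\section{Restriction to a Subspace}

Let $X$ be a nonempty second countable Hausdorff space with a continuous
action of $U(\clh)$ in which the scalars act trivially. A projection $p$
{\em reduces} $x\in X$ if $(I-2p)x=x$, and an isometry $v$ reduces $x$ if
$vv^*$ does. Every isometry $v$ is a strong limit of unitaries $u_n$. We say
that $(x_n)$ {\em converges to $y$ along $v$} if $u_n^{-1}x_n\to y$. The
choice of $u_n$ is immaterial, since $u_n^{-1}u_n'\to I$ for any other choice.

\begin{dfn}\label{qs}
$X$ is a {\em quantum space} if the following hold.
\begin{enumerate}
\item[{\rm (A1)}] If $x_n\to x$, then $(x_n)$ converges along $v$ if and only
if $v$ reduces $x$.
{\rm (By interlacing sequences, the limit depends only on $x$ and $v$. We
denote it by $x|v$.)}
\item[{\rm (A2)}] If a sequence converges along each of countably many
isometries whose ranges together span a dense subspace, then it converges.
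\item[{\rm (A3)}] For finitely or countably many points $x_j$ there is a point
$x=\bigoplus x_j$, reduced by every $v_j$, with $x|v_j=x_j$.
{\rm (It is unique by (A2).)} If a sequence $\bigoplus_jx_{n,j}$ converges,
then so does $(x_{n,j})_n$ for each $j$.
\item[{\rm (A4)}] For every $x$ and every neighbourhood $O$ of
$x\oplus x\oplus\cdots$, there is a neighbourhood $O'$ of $x$ such that
$(I\otimes w)(x_1\oplus x_2\oplus\cdots)\in O$ for all $x_j\in O'$ and all
unitaries $w$ on $\ell_2$.
\end{enumerate}
\end{dfn}

The last axiom says that averages of points near $x$ are near $x$. It will
not be used until proposition~\ref{convex}. Note that $(ux)|uv=x|v$ and
$x|vu=u^{-1}(x|v)$ for unitary $u$.

\begin{ppsn}\label{elem}
Let $X$ be a quantum space.
\begin{enumerate}
\item Let $(x_n)$ converge to $y$ along $v$. Then it converges along $vw$ if
and only if $w$ reduces $y$, and the limit is $y|w$. In particular
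$(x|v)|w=x|vw$.
\item If $x_{n,j}\to x_j$ for some $j$, then $\bigoplus_lx_{n,l}$ converges to
$x_j$ along $v_j$.
\item $\bigoplus_jx_{n,j}\to\bigoplus_jx_j$ if and only if $x_{n,j}\to x_j$
for all $j$.
\end{enumerate}
\end{ppsn}
\prf 1. Take unitaries $u_n\to v$ and apply (A1) to $u_n^{-1}x_n$.

2. Take unitaries $u_m\to v_j$. For each $n$,
$u_m^{-1}\bigoplus_lx_{n,l}\to x_{n,j}$ as $m\to\infty$. A countable base at
$x_j$ now gives $m(n)\geq n$ with $u_{m(n)}^{-1}\bigoplus_lx_{n,l}\to x_j$.

3. This follows from part~2, (A2) and (A3).\qed

The action determines a linear structure.

\begin{ppsn}\label{vn}
There is a von Neumann algebra $\clw$ such that $X$ is, as a $U(\clh)$-set,
the set of unital normal representations of $\clw$ on $\clh$. Restrictions and
direct sums are the usual ones, and every positive normal functional is a
vector functional of a point of $X$.
\end{ppsn}
\prf Let $G_x$ be the stabilizer of $x$, a closed subgroup, and put
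$N_x=G_x''$. Write $s(t)=\left(\begin{smallmatrix}0&t^*\\t&0\end{smallmatrix}\right)$.
For unitary $w$ we have $s(w)(y\oplus x)=w^*x\oplus wy$, so
\begin{equation}\label{flip}
s(w)\in G_{y\oplus x}\iff wy=x .
\end{equation}

We first show that $G_x$ is the whole unitary group of $N_x$. Let
$\mathfrak g$ be the set of bounded self-adjoint $h$ with
$e^{i\theta h}\in G_{x\oplus x}$ for all real $\theta$. It is a real vector
space by the Lie product formula, and is closed under bounded strong limits.
The flip $s(I)$ and its negative fix $x\oplus x$, so $x\oplus x$ is a direct
sum along the two eigenspaces of the flip. Scalars fix each summand, and hence
$s(I)\in\mathfrak g$. Conjugating by $I\oplus u$ gives $s(u)\in\mathfrak g$
for $u\in G_x$. The real span of $G_x$ is a complex $*$-algebra, so by
Kaplansky's density theorem $s(N_x)\subseteq\mathfrak g$. If $w\in N_x$ is
unitary, then $is(w)=e^{i\pi s(w)/2}$ fixes $x\oplus x$, and $w\in G_x$ by
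(\ref{flip}). In particular, $p$ reduces $x$ exactly when $p\in N_x$.

Next, if $v$ reduces $x$ then
\begin{equation}\label{corner}
N_{x|v}=v^*N_xv .
\end{equation}
When $I-vv^*$ has infinite rank, $x=(x|v)\oplus x'$, and $u$ fixes $x|v$ if and
only if $u\oplus I$ fixes $x$. For general $v$, apply this case to $x\oplus x$
and the isometries $v_1$ and $v_1v$.

Put $\Hom(y,x)=v_2^*N_{y\oplus x}v_1$, so that $\Hom(x,x)=N_x$. By
(\ref{corner}), the matrix entries of $N_{\oplus x_j}$ are the spaces
$\Hom(x_j,x_l)$. Therefore the bounded operators on $\bigoplus_{x\in X}\clh$
whose entries lie in these spaces form a von Neumann algebra. Let $\clw$ be its
commutant. Each $m\in\clw$ is diagonal, $m=(x(m))_x$. Thus each $x$ gives a
unital normal representation of $\clw$, and by the bicommutant theorem
$\Hom(y,x)$ is the space of intertwiners.

By (\ref{flip}), a unitary $w$ is in $\Hom(y,x)$ if and only if $wy=x$. So the
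passage from points to representations is injective and equivariant. If
$y=x|v$, then (\ref{corner}), applied to $y\oplus x$ and $I\oplus v$, gives
$t\in\Hom(y,x)$ with $v^*t=I$. Hence $v=vv^*t\in\Hom(y,x)$, and restrictions and
sums are the usual ones. A positive normal functional is a countable sum of
vector functionals of points, so it is a vector functional of their direct
sum. Finally, a unital normal representation on $\clh$ is a countable sum of
cyclic ones. It is therefore a restriction of a point of $X$.\qed

From now on, $\Hom$ denotes intertwiners between normal representations of
$\clw$, which may be degenerate and may act on any Hilbert space.

\begin{lmma}\label{amalg}
Let $y_n\to y$ in $X$, let $x_n\in X$ be arbitrary, and let
$t_n\in\Hom(y_n,x_n)$ be contractions. After passing to a subsequence, there
are a convergent sequence $z_n\to z$ in $X$, isometries $e_n\in\Hom(x_n,z_n)$
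and $c\in\Hom(y,z)$ such that $e_nt_n\to c$ strongly.
\end{lmma}
\prf The unitaries
\[
g_n^\pm=\begin{pmatrix}(I-t_n^*t_n)^{1/2}&\mp t_n^*\\ \pm t_n&(I-t_nt_n^*)^{1/2}\end{pmatrix}
\]
fix $y_n\oplus x_n$. Take unitaries $u_n\to v_1$ and put $a_n^\pm=g_n^\pm u_n$.
By proposition~\ref{elem}, $(a_n^\pm)^{-1}(y_n\oplus x_n)\to y$. Pass to a
subsequence along which $(a_n^-)^*a_n^+$ converges weakly. All inner products
between vectors $a_n^\pm\xi$ then converge. Hence there are isometries $a^\pm$,
whose ranges together span a dense subspace of $\clh$, and unitaries $w_n$ with
$w_na_n^\pm\to a^\pm$. The points $z_n=w_n(y_n\oplus x_n)$ converge to $y$ along
both $a^+$ and $a^-$. By (A2) they converge to some $z$, and by (A1)
$a^\pm\in\Hom(y,z)$. With $e_n=w_nv_2$ we get
$e_nt_n=\frac12w_n(g_n^+-g_n^-)v_1\to\frac12(a^+-a^-)$.\qed

\begin{crlre}\label{closed}
\begin{enumerate}
\item The set of triples $(y,x,t)$ with $t\in\Hom(y,x)$ and $\|t\|\leq1$ is
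closed, when the operators are given the weak topology.
\item Let $z_n\to z$, and let $e_n\in\Hom(x_n,z_n)$ and $e\in\Hom(x,z)$ be
isometries with $e_n\to e$ strongly, where $x_n,x\in X$. Then $x_n\to x$.
\end{enumerate}
\end{crlre}
\prf 1. It is enough to consider sequences $(y_n,x_n,t_n)\to(y,x,t)$. Apply the
lemma to $\frac12(t_n,I)\in\Hom(y_n\oplus x_n,x_n)$. We get
$e_nt_n\to c\in\Hom(y,z)$ and $e_n\to e\in\Hom(x,z)$. Then $t=e^*c$.

2. By proposition~\ref{elem}, $z_n\oplus x_n$ converges to $z$ along $v_1$ and
to $x$ along $v_1e$. It is fixed by the unitary
$g_n=\left(\begin{smallmatrix}I-e_ne_n^*&e_n\\e_n^*&0\end{smallmatrix}\right)$,
and $u_n\to v_1e$ implies $g_nu_n\to v_2$. So it converges to $x$ along $v_2$.
By (A2) it converges to $z\oplus x$, whence $x_n\to x$.\qed

We now describe the main source of quantum spaces. Let $\clp$ be a unital
$*$-algebra spanned by a sequence $p_1=1,p_2,\ldots$. A $*$-representation
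$\pi$ on a dense invariant domain $D(\pi)$ in a Hilbert space is {\em closed}
if its graph $\Gamma(\pi)=\{(\pi(p_j)\xi)_j:\xi\in D(\pi)\}$ is closed in the
product topology. It is {\em self-adjoint} (\cite{po}) if
$D(\pi)=\bigcap_pD(\pi(p)^*)$. By a {\em core} we mean a subspace of $D(\pi)$
that is dense for the topology of the graph.

Let $\Gamma_d(\pi)$ be the closure of the projection of the graph to the first
$d$ coordinates. These spaces determine a closed representation. We call a
bounded operator $t$ an {\em intertwiner} if $t\Gamma(\pi)\subseteq\Gamma(\pi')$
and $t^*\Gamma(\pi')\subseteq\Gamma(\pi)$. Equivalently, $t$ intertwines the
matrix entries of the projections onto the spaces $\Gamma_d$. There are
countably many entries, so every closed representation is a direct sum of
representations on separable spaces.

By a {\em class} we mean a collection $\clr$ of closed representations, not all
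on the zero space, that is stable under unitary equivalence, direct sums and
direct summands. Let $X_\clr$ be the set of its members on $\clh$. Give it the
topology generated by the sets $\{x:\Gamma(x)\cap W\neq\emptyset\}$, with $W$
open in $\clh^{\mathbb N}$. This topology is second countable, and $U(\clh)$
acts continuously. Its convergence is {\em graph convergence}: $x_n\to x$ if for
each $\xi\in D(x)$ there are $\xi_n\in D(x_n)$ with $x_n(p)\xi_n\to x(p)\xi$ for
all $p$. It suffices to check this on a set spanning a core. When $X_\clr$ is a
quantum space, its restrictions and sums are the usual ones, and so the spaces
$\Hom(y,x)$ consist of the intertwiners just defined.

\begin{ppsn}\label{sa}
If all members of $\clr$ are self-adjoint, then $X_\clr$ is a quantum space.
\end{ppsn}
\prf By self-adjointness, a bounded $t$ is an intertwiner from $y$ to $y'$ as
soon as $\lgl y'(p^*)\eta,t\xi\rgl=\lgl\eta,ty(p)\xi\rgl$ on the two domains.
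Now $(x_n)$ converges to $y$ along $v$ exactly when for each $\xi\in D(y)$ there
are $\xi_n$ with $x_n(p)\xi_n\to vy(p)\xi$. If it also converges to $y'$ along
$v'$, it follows that $v'^*v$ is an intertwiner. With $v=v'=I$ this shows that
$X_\clr$ is Hausdorff. With $v'=I$ it gives the `only if' part of (A1). The `if'
part is clear, and so is the existence of sums. A limit of direct sums is
reduced by each $v_j$, and projecting the approximating vectors gives the rest
of (A3).

For (A2), let $(x_n)$ converge to $y_j$ along $w_j$. The operator
$t=\sum2^{-j}w_jv_j^*$ has dense range, and $t^*t$ is a self-intertwiner of
$y=\bigoplus y_j$. The partial isometry in the polar decomposition of $t$
carries a summand of $y$ to a point $x\in X_\clr$, and $t$ intertwines $y$ with
$x$. The self-intertwiners $t(t^*t+\eps)^{-1}t^*$ of $x$ tend strongly to $I$.
So the spaces $w_jD(y_j)$ span a core for $x$, and $x_n\to x$.

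For (A4), let $O_n'$ be a decreasing base at $x$, let $x_{n,j}\in O_n'$, and let
$w_n$ be unitaries on $\ell_2$. We must show that
$(I\otimes w_n)\bigoplus_jx_{n,j}\to\bigoplus_jx$. Given $\xi\in D(x)$, choose
$\xi_{n,j}$ with $\sup_j\|x_{n,j}(p)\xi_{n,j}-x(p)\xi\|\to0$ for each $p$. Given
$r$, choose finitely supported $\lambda_n\in\ell_2$ with
$w_n\lambda_n\to\delta_r$. The vectors
$(I\otimes w_n)(\lambda_{n,j}\xi_{n,j})_j$ then approximate
$\xi\otimes\delta_r$ as required.\qed

In particular $\Rep(\cla)$ is a quantum space for every nonzero separable
$\cla$: take for $\clp$ a dense $*$-subalgebra of countable dimension, with a
unit adjoined. In this case $\clw=\cla^{**}$.

\section{Local Compactness}

A projection $Q\in\clw$ is a choice of closed subspaces $x(Q)\clh$ that is
respected by intertwiners. Such projections play the role of subsets. For a
compact set $K\subseteq X\times\clh$ and a normal representation $\pi$, put
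\[
K[\pi]=\{t\beta:(k,\beta)\in K,\ t\in\Hom(k,\pi),\ \|t\|\leq1\}.
\]
A contraction in $\Hom(\pi,\pi')$ maps $K[\pi]$ into $K[\pi']$.

\begin{dfn}\label{lc}
A projection $Q\in\clw$ is {\em precompact} if there is a compact $K$ such that
$K[x]$ contains the unit ball of $x(Q)\clh$ for all $x\in X$. We call $X$
{\em compact} if $I$ is precompact. We call it {\em locally compact} if for
every $x\in X$, $\xi\in\clh$ and $\eps>0$ there is a precompact $Q$ with
$\|y(Q)\xi-\xi\|<\eps$ for all $y$ in a neighbourhood of $x$.
\end{dfn}

For a quantum space as a whole these words will always have this meaning; for
subsets such as $K$, compactness is the ordinary one. No continuity is asked of
$y\mapsto y(Q)$. The inclusion defining precompactness extends to all normal
representations, because a cyclic one is a summand of a point of $X$. The next
lemma is our way of checking it.

\begin{lmma}\label{check}
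Let $X=X_\clr$, where $\clr$ consists of self-adjoint representations. Let
$\clp\to\clp'$ be a unital $*$-homomorphism into a $*$-algebra of countable
dimension, and suppose each $x\in X$ extends to $\clp'$ on $D(x)$. Let $\Sigma$
be a pointwise compact set of positive functionals on $\clp'$ such that, for
$\phi\in\Sigma$, the closure $\pi_\phi$ of the action of $\clp$ on the GNS
domain of $\phi$ lies in $\clr$. If, for all $x$, every vector in the unit ball
of $x(Q)\clh$ lies in $D(x)$ and defines a functional in $\Sigma$, then $Q$ is
precompact.
\end{lmma}
\prf The GNS spaces are the fibres of a countably generated Hilbert
$C(\Sigma)$-module $E$. By Kasparov's stabilization theorem,
$E\oplus C(\Sigma,\clh)\cong C(\Sigma,\clh)$. Fix $x_0\in X$, and let
$\Omega_\phi$ be the cyclic vector. In this trivialization the map
$\phi\mapsto(\pi_\phi\oplus x_0,\Omega_\phi\oplus0)$ is continuous from $\Sigma$
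to $X\times\clh$, since the sections $b\Omega_\phi\oplus\eta$ are continuous for
$b\in\clp'$ and $\eta\in\clh$. Let $K$ be its image. If $\xi\in D(x)$ defines
$\phi\in\Sigma$, then $b\Omega_\phi\oplus\eta\mapsto x(b)\xi$ is a contraction.
By self-adjointness it is an intertwiner, so $\xi\in K[x]$.\qed

\begin{ppsn}\label{replc}
Let $\cla\neq0$ be separable. Then $\Rep(\cla)$ is locally compact, and it is
compact if $\cla$ is unital. Each $a\in\cla$ is a norm limit of elements $aQ$
with $Q$ precompact.
\end{ppsn}
\prf Let $h$ be strictly positive, with $h=I$ in the unital case, and let
$Q_\delta$ be its spectral projection for $[\delta,\infty)$. Choose a positive
$e\in C^*(h)$ with $eQ_\delta=Q_\delta$. The lemma, with $\clp'=\clp$ and
$\Sigma=\{\phi(e\,\cdot\,e):\phi\in S_0(\cla)\}$, shows that $Q_\delta$ is
precompact. Also $aQ_\delta\to a$ as $\delta\to0$. Given $x,\xi,\eps$, choose
$g\in C_c(0,\infty)$ with $\|x(g(h))\xi-\xi\|<\eps$. This inequality persists
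near $x$, and $g(h)=Q_\delta g(h)$ for small $\delta$.\qed

{\it For the rest of this section, $X$ is a locally compact quantum space.}

Let $(\pi_\afa)$ be a family of normal representations of $\clw$, and $\om$ an
ultrafilter on the index set. Bounded families $(\xi_\afa)$ and $(m_\afa)$ also
stand for the corresponding vectors and operators in the ultraproduct of the
Hilbert spaces. A {\em chart} consists of points $k_\afa\in X$ converging along
$\om$ to some $k$, and a bounded family $t_\afa\in\Hom(k_\afa,\pi_\afa)$. It
gives an operator $\hat t\beta=(t_\afa\beta)$ from $\clh$ to the ultraproduct.
Let $T$ be the closed span of the ranges of all charts.

\begin{ppsn}\label{ultra}
\begin{enumerate}
\item There is a unique normal representation $\pi_\om$ on the ultraproduct,
with essential space $T$, such that $\hat t\in\Hom(k,\pi_\om)$ for every chart.
A bounded family $s_\afa\in\Hom(\pi_\afa,\pi'_\afa)$ gives an element of
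$\Hom(\pi_\om,\pi'_\om)$.
\item If $K$ is compact and $\xi_\afa\in K[\pi_\afa]$, then $(\xi_\afa)$ is in
the range of a chart whose points lie in a compact set.
\item $T$ is the closed span of the ranges of the projections $(\pi_\afa(Q))$
with $Q$ precompact. In particular, the vectors in part~2 are total in $T$.
\end{enumerate}
\end{ppsn}
\prf 1. For two charts, $\hat t'^*\hat t$ is the weak limit of
$t_\afa'^*t_\afa$, so it lies in $\Hom(k,k')$ by corollary~\ref{closed}. Hence,
for finitely many charts, the positive matrix $(\hat t_l^*\hat t_j)$ commutes
with $\bigoplus k_j(m)$. It follows that
$\pi_\om(m)\sum\hat t_j\beta_j=\sum\hat t_jk_j(m)\beta_j$ is well defined and
gives a normal representation on $T$. Extend it by zero. The operator
$(s_\afa)$ and its adjoint take charts to charts, which gives the second
assertion.

2. Write $\xi_\afa=t_\afa\beta_\afa$, and note that the pairs
$(k_\afa,\beta_\afa)\in K$ converge along $\om$.

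3. These ranges lie in $T$ by part~2. Given a chart and $\beta,\eps$, local
compactness gives a precompact $Q$ with $\|k_\afa(Q)\beta-\beta\|<\eps$ for
$\om$-almost all $\afa$. Apply $t_\afa$.\qed

We want to show that $\pi_\om$ can be computed in stages. For this we first
realize separable pieces of it by convergent sequences.

\begin{lmma}\label{realize}
Let $x_\afa,k\in X$, $s\in\Hom(k,x_\om)$ and $F\in\om$. Let
$\beta_1,\beta_2,\ldots\in\clh$, and write $s\beta_m=(\xi_{m,\afa})$. Then there
are indices $\afa_n\in F$, a convergent sequence $z_n\to z$, isometries
$e_n\in\Hom(x_{\afa_n},z_n)$ and $d\in\Hom(k,z)$ such that $d^*d=s^*s$ and
$e_n\xi_{m,\afa_n}\to d\beta_m$ for all $m$.
\end{lmma}
\prf The range of $s$ is a separable subspace of $T$. A weighted direct sum of
countably many charts is a chart, by proposition~\ref{elem}. So the range of $s$
lies in the closure of the range of a single chart, with $y_\afa\to y$ and
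$\|t_\afa\|\leq1$. Choose $\gamma_{m,l}$ with
$\|\hat t\gamma_{m,l}-s\beta_m\|<1/l$. Then choose $\afa_n\in F$ so that
$y_{\afa_n}\to y$, $t_{\afa_n}^*t_{\afa_n}\to\hat t^*\hat t$ weakly, and
$\|t_{\afa_n}\gamma_{m,l}-\xi_{m,\afa_n}\|<1/l$ for $m,l\leq n$.

Apply lemma~\ref{amalg}. The resulting $c$ satisfies $c^*c=\hat t^*\hat t$. Hence
$c=w\hat t$ for a partial isometry $w\in\Hom(x_\om,z)$ whose initial space is the
closure of the range of $\hat t$. Put $d=ws$. Then
$\limsup_n\|e_n\xi_{m,\afa_n}-d\beta_m\|\leq2/l$ for every $l$.\qed

\begin{lmma}\label{lift}
For every compact $K$ and $\eps>0$ there is a compact $K'$ such that, for every
family $(x_\afa)$ in $X$, every $\om$ and every $(\xi_\afa)\in K[x_\om]$,
\[
\lim_\om\dist(\xi_\afa,K'[x_\afa])\leq\eps .
\]
\end{lmma}
\prf Local compactness and a finite cover of $K$ give an open set $W\supseteq K$
and a compact $K'$ with $\dist(\gamma,K'[y])<\eps$ for all $(y,\gamma)\in W$.

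Let $(\xi_\afa)=s\beta$, where $(k,\beta)\in K$ and $s\in\Hom(k,x_\om)$ is a
contraction. Suppose that $\dist(\xi_\afa,K'[x_\afa])>\eps'>\eps$ on a set
$F\in\om$, and apply lemma~\ref{realize} to $\beta$. The isometry
$v=v_1d+v_2(I-d^*d)^{1/2}$ lies in $\Hom(k,z\oplus k)$. Take unitaries $u_n\to v$.
By (A1), the points $k_n=u_n^{-1}(z_n\oplus k)$ converge to $k$. So for large $n$,
$(k_n,\beta)\in W$, and $\beta$ is within $\eps$ of $K'[k_n]$. The contractions
$r_n=e_n^*v_1^*u_n\in\Hom(k_n,x_{\afa_n})$ satisfy $r_n\beta-\xi_{\afa_n}\to0$.
Therefore $\limsup\dist(\xi_{\afa_n},K'[x_{\afa_n}])\leq\eps$, a
contradiction.\qed

Let $\om_j$ be ultrafilters on sets $I_j$, and $\om'$ an ultrafilter on the set
of indices $j$. Their {\em sum} is the ultrafilter $\om$ on $\bigsqcup I_j$ with
$\lim_\om=\lim_{\om'}\lim_{\om_j}$. The ultraproduct of Hilbert spaces along
$\om$ is canonically the iterated ultraproduct.

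\begin{ppsn}\label{fubini}
Let $x_{\afa j}\in X$ for $\afa\in I_j$, and put $\pi_j=x_{\om_j}$. Then
$x_\om=\pi_{\om'}$.
\end{ppsn}
\prf Take a chart $(k_{\afa j},t_{\afa j})$ for $\om$ whose points lie in a
compact set. The limits $k_j=\lim_{\om_j}k_{\afa j}$ exist, and they converge
along $\om'$ to $\lim_\om k_{\afa j}$. So the operators
$\hat t_j\in\Hom(k_j,\pi_j)$ form a chart for $\om'$, with the same operator
$\hat t$. By proposition~\ref{ultra}, the two representations agree on the
essential space of $x_\om$.

The essential space of $\pi_{\om'}$ is spanned by vectors $(\xi_j)$ with
$\xi_j\in K[\pi_j]$. By lemma~\ref{lift}, such a vector is within $2\eps$ of a
vector $(\xi_{\afa j})$ with $\xi_{\afa j}\in K'[x_{\afa j}]$, where $K'$ does not
depend on $j$. So it lies in the essential space of $x_\om$.\qed

Any bounded family $(\phi_\afa)$ in $\clw_*$ can be written as
$\phi_\afa=\lgl\eta_\afa,\pi_\afa(\cdot)\xi_\afa\rgl$ with bounded families $\xi$
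and $\eta$. By polar decomposition we may even take $\pi_\afa\in X$ and
$\|\xi_\afa\|=\|\eta_\afa\|=\|\phi_\afa\|^{1/2}$. Define
\[
\Lim_\om\phi_\afa=\lgl\eta,\pi_\om(\cdot)\xi\rgl\in\clw_* .
\]
This does not depend on the choices. Using direct sums, it is enough to check
this when all $\phi_\afa$ vanish. Let $p_\afa$ be the projection onto the closure
of $\pi_\afa(\clw)\xi_\afa$. Then $p=(p_\afa)$ commutes with $\pi_\om$, while
$p\eta=0$ and $\xi-p\xi\perp T$. So the functional is zero.

Thus $\Lim$ is linear, fixes constant families, and satisfies
$\|\Lim_\om\phi_\afa\|\leq\lim_\om\|\phi_\afa\|$. For a sum of ultrafilters,
proposition~\ref{fubini} gives
\begin{equation}\label{iter}
\Lim_\om\phi_{\afa j}=\Lim_{\om'}\Lim_{\om_j}\phi_{\afa j}.
\end{equation}

\begin{ppsn}\label{convex}
If $(\phi_\afa)$ is bounded and tends weakly to zero along $\om$, then
$\Lim_\om\phi_\afa=0$.
\end{ppsn}
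\prf For each pair $l=(F,n)\in\om\times\mathbb N$, Mazur's theorem gives a finite
set $F_l\subseteq F$ and a real unit vector $\lambda_l$ such that
$\psi_l=\sum_{\afa\in F_l}\lambda_{l\afa}^2\phi_\afa$ has norm less than $1/n$. Let
$\om'$ be an ultrafilter containing the tails of this directed set. Then
$\Lim_{\om'}\psi_l=0$. Keeping the weights fixed, we will prove
\begin{equation}\label{avg}
\Lim_{\om'}\psi_l=\Lim_\om\phi_\afa
\end{equation}
for every bounded family $\phi_\afa=\lgl\eta_\afa,x_\afa(\cdot)\xi_\afa\rgl$. Both
sides are linear in $(\xi_\afa)$ and continuous for the supremum norm. So there
are only two cases to consider.

Suppose $\xi\perp T$. The functional $\psi_l$ is a coefficient of
$\pi_l=\bigoplus_{\afa\in F_l}x_\afa$ at the vector
$\xi^l=(\lambda_{l\afa}\xi_\afa)_\afa$. For precompact $Q$,
$\|\pi_l(Q)\xi^l\|\leq\max_{\afa\in F_l}\|x_\afa(Q)\xi_\afa\|$. By part~3 of
proposition~\ref{ultra} this tends to zero along $\om'$, and both sides of
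(\ref{avg}) vanish.

Suppose $\xi_\afa=t_\afa\beta$ for a chart. Put $\gamma_\afa=t_\afa^*\eta_\afa$,
with weak limit $\gamma$. Then $\phi_\afa=\lgl\gamma_\afa,k_\afa(\cdot)\beta\rgl$
and $\Lim_\om\phi_\afa=\lgl\gamma,k(\cdot)\beta\rgl$. Regard $F_l$ as an initial
segment of $\mathbb N$, choose a unitary $w_l$ with $w_l\lambda_l=\delta_1$, and put
\[
z_l=(I\otimes w_l)\Bigl(\bigoplus_{\afa\in F_l}k_\afa\oplus k\oplus k\oplus\cdots\Bigr),
\qquad \gamma^l=(I\otimes w_l)(\lambda_{l\afa}\gamma_\afa)_\afa .
\]
Then $\psi_l=\lgl\gamma^l,z_l(\cdot)(\beta\otimes\delta_1)\rgl$. By (A4),
$z_l\to k\oplus k\oplus\cdots$ along $\om'$, so the identity operators form a chart
for $(z_l)$. Hence
\[
(\Lim_{\om'}\psi_l)(m)=\lim_{\om'}\lgl\gamma^l,k(m)\beta\otimes\delta_1\rgl
=\lim_{\om'}\sum_{\afa\in F_l}\lambda_{l\afa}^2\lgl\gamma_\afa,k(m)\beta\rgl
=\lgl\gamma,k(m)\beta\rgl ,
\]
which is (\ref{avg}).\qed

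\section{Duality}

\begin{thm}\label{main}
A topological space with an action of $U(\clh)$ is equivariantly homeomorphic to
$\Rep(\cla)$ for a nonzero separable $C^*$-algebra $\cla$ if and only if it is a
locally compact quantum space. The algebra is unital if and only if the quantum
space is compact.
\end{thm}
\prf Necessity follows from propositions~\ref{sa} and~\ref{replc}. Let $X$ be a
locally compact quantum space.

By Goldstine's theorem, each $\Phi\in\clw^*$ is the weak$^*$ limit, along some
$\om$, of functionals $\phi_\afa\in\clw_*$ with $\|\phi_\afa\|\leq\|\Phi\|$. Put
$\Lambda\Phi=\Lim_\om\phi_\afa$. By (\ref{iter}), two families can be moved to the
product of their index sets without changing either kind of limit.
Proposition~\ref{convex} then shows that $\Lambda$ is well defined and linear. It
is a contractive projection of $\clw^*$ onto $\clw_*$.

Suppose $\Phi=\lim_{\om'}\Phi_j$, with $\Phi_j$ in the unit ball of $\ker\Lambda$.
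Represent each $\Phi_j$ as above and take the sum of the ultrafilters. Then
(\ref{iter}) gives $\Lambda\Phi=\Lim_{\om'}\Lambda\Phi_j=0$. By the
Krein--\v{S}mulian theorem, $\ker\Lambda$ is weak$^*$ closed. Let $\cla$ be its
annihilator in $\clw$. Then $\cla^*=\clw^*/\ker\Lambda$, so restriction is a
bijection from $\clw_*$ onto $\cla^*$. An element $a$ is in $\cla$ exactly when
$\Phi(a)=(\Lambda\Phi)(a)$ for all $\Phi$. In other words,
\begin{equation}\label{alg}
\cla=\{a\in\clw:(x_\afa(a))=x_\om(a)\mbox{ for all families $(x_\afa)$ in $X$ and all }\om\}.
\end{equation}
Both sides of the condition are $*$-homomorphisms in $a$, so $\cla$ is a
$C^*$-subalgebra. The normal extension $\cla^{**}\to\clw$ of the inclusion is the
adjoint of restriction, and is therefore an isomorphism. By proposition~\ref{vn},
$X=\Rep(\cla)$ as $U(\clh)$-sets.

It remains to compare the topologies. If $x_n\to x$ in $X$, the identity operators
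form a chart for every free ultrafilter. By (\ref{alg}), $x_n(a)\to x(a)$ strongly
for $a\in\cla$. So $X\to\Rep(\cla)$ is continuous. Consequently $S_0(\cla)$ is a
continuous image of a subspace of $X\times\clh$. A compact Hausdorff space that is
a continuous image of a second countable space is metrizable, and hence $\cla$ is
separable.

Now suppose that $x_n\to x$ in $\Rep(\cla)$, while the $x_n$ avoid a neighbourhood
of $x$ in $X$. For a free ultrafilter $\om$, the diagonal embedding $s$ intertwines
$x$ and $x_\om$ on $\cla$, and by normality on $\clw$. Apply lemma~\ref{realize} to
a dense sequence $\beta_m$, with $\xi_{m,n}=\beta_m$. The isometries $e_n$ converge
strongly to the isometry $d$. By corollary~\ref{closed}, a sequence chosen from the
$x_n$ converges to $x$ in $X$, a contradiction.

Finally, if $X=\Rep(\clb)$ to begin with, then (\ref{alg}) gives back $\clb$. For
$b\in\clb$, the operator $(x_\afa(b))$ agrees with $x_\om(b)$ on the range of each
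chart, and it vanishes on $T^\perp$ by propositions~\ref{replc} and~\ref{ultra}. So
$\clb\subseteq\cla$, and both have dual $\clw_*$. If $X$ is compact, then $T$ is
always the whole ultraproduct, and $I\in\cla$.\qed

The statement about maps in the next corollary is due to Takesaki, Bichteler and
Woronowicz. We include a proof because it follows quickly from (\ref{alg}).

\begin{crlre}\label{dual}
The functor $\Rep$ is an anti-equivalence from the category of nonzero separable
$C^*$-algebras and morphisms to the category of locally compact quantum spaces and
continuous equivariant maps.
\end{crlre}
\prf Let $f:\Rep(\clb)\to\Rep(\cla)$ be continuous and equivariant. It preserves
restrictions and direct sums, and $G_y\subseteq G_{f(y)}$. Hence
$\Hom(y,y')\subseteq\Hom(f(y),f(y'))$, and there is a unique $*$-homomorphism
$\theta:\cla\to\clb^{**}$ with $f(y)=y\circ\theta$. Let $m=\theta(a)$. By continuity
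of $f$, $(y_\afa(m))$ agrees with $y_\om(m)$ on the range of each chart. For
$b\in\clb$ the range of $(y_\afa(b))=y_\om(b)$ lies in $T$, so $mb\in\clb$ by
(\ref{alg}). Thus $\theta(\cla)\subseteq M(\clb)$. It is nondegenerate because every
$y\circ\theta$ is.\qed

One might expect (A4) to follow from the other axioms, at least in the compact
case. The following counterexample is modelled on the nearly linear maps of Kalton
and Peck (\cite{kp}).

\begin{ppsn}\label{exotic}
There is a separable metrizable $U(\clh)$-space that satisfies {\rm (A1)--(A3)} and
is compact in the sense of definition~\ref{lc}, but is not $\Rep(\cla)$ for any
separable $\cla$.
\end{ppsn}
\prf On any Hilbert space put $\theta_n(\eta)=\|\eta\|^{i/n}\eta$, with
$\theta_n(0)=0$. This is a norm preserving bijection, and both it and its inverse
are $2$-Lipschitz. For $\|\eta\|\leq R$ we have
$\|\theta_n(\eta)-R^{i/n}\eta\|\leq R/n$. Hence for scalars $|a|,|b|\leq1$,
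\begin{equation}\label{near}
\|\theta_n(a\eta+b\eta')-a\theta_n(\eta)-b\theta_n(\eta')\|\leq3(\|\eta\|+\|\eta'\|)/n .
\end{equation}
Let $Y$ be the disjoint union of the circle $\mathbb T$ and finite sets $F_n$ with
$N_n=\lfloor e^{2\pi n}\rfloor$ points. For a spectral measure $x$ on $Y$, write
$P_s=x(\{s\})$ for $s\in\bigcup F_n$, and put
\[
\Theta(\xi)=\int_{\mathbb T}\lambda\,dx(\lambda)\,\xi+\sum_n\sum_{s\in F_n}\theta_n(P_s\xi).
\]
Let $X$ be the set of spectral measures on $\clh$, with the topology of pointwise
convergence of $\Theta$ and the $P_s$. By the Lipschitz bound, $X$ is separable and
metrizable and the action is continuous.

A sequence $(x_m)$ and a free ultrafilter give projections $P_s$ and a bijection
$\Theta$ on the ultraproduct. The map $\Theta$ acts separately on the range of each
$P_s$, where it is $\theta_n$, and on the orthogonal complement of these ranges. On
that complement it is linear, by (\ref{near}) and the finiteness of the $F_n$, and
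hence unitary. So these data come from a unique spectral measure $\rho$. Let $\iota$
be the diagonal embedding. Then $(x_m)$ converges to $y$ along $v$ if and only if
$\iota v$ intertwines $y$ and $\rho$ for every free ultrafilter. This gives (A1) and
(A2), and (A3) is immediate.

For compactness, take $\clh=\ell_2$ and fix a countable dense set of finitely
supported vectors. List all pairs $(\Psi_r,\beta_r)$, where $\beta_r$ is in this set
and $\Psi_r$ is one of the symbols $P_s,\Theta,\Theta^{-1}$. Allowing repetitions, we
may assume that $\beta_r$ is supported in $\{1,\ldots,r\}$. Let $K_0$ be the set of
$x$ for which $\Psi_r(\beta_r)$ is supported in $\{1,\ldots,2r\}$ for all $r$. A
sequence in $K_0$ has a subsequence along which all these vectors converge. Then
$\iota\clh$ reduces $\rho$, and the subsequence converges in $K_0$. So $K_0$ is
compact. Given $x$ and a unit vector $\xi$, choose an orthonormal basis inductively,
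starting with $\xi$. Use the vector numbered $2r$ to meet the $r$-th condition, and
the odd numbered ones to make the basis complete. This moves $(x,\xi)$ into
$K_0\times\{\delta_1\}$, so $I$ is precompact.

The point masses at $s\in F_n$ converge, uniformly in $s$, to the point mass $x$ at
$1\in\mathbb T$ as $n\to\infty$. Form their direct sum over $F_n$, followed by copies
of $x$. Apply $I\otimes w_n$, where $w_n$ takes
$N_n^{-1/2}(\delta_1+\cdots+\delta_{N_n})$ to $\delta_1$. For a unit vector $\xi$ we get
\[
\Theta(\xi\otimes\delta_1)=N_n^{-i/(2n)}\,\xi\otimes\delta_1\to-\xi\otimes\delta_1 ,
\]
whereas $\Theta$ is the identity for $x\oplus x\oplus\cdots$. So (A4) fails.\qed

\section{Semiregular and Regular Generators}

Let $\clr$ be a class of representations of $\clp$, as in section~2. A closed
representation $\nu$ of $\clp$ on a Hilbert $\clb$-module $E$ is defined as on a
Hilbert space, with a dense submodule as its domain. Each $\nu(p)$ is semiregular,
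but its closure need not be regular. A nondegenerate representation $\sigma$ of
$\clb$ on a Hilbert module $E'$ gives a closed representation $\nu_\sigma$ on
$E\otimes_\sigma E'$, the closure of $\nu\otimes I$. Call $\nu$ {\em integrable} if
$\nu_\sigma\in\clr$ whenever $E'$ is a Hilbert space.

\begin{dfn}[\cite{me}]\label{dhull}
A {\em $C^*$-hull} for $\clr$ is a $C^*$-algebra $\cla$ with an integrable
representation $\mu$ of $\clp$ on $\cla$ such that, for every Hilbert module $E$ over
any $C^*$-algebra, $\theta\mapsto\mu_\theta$ is a bijection from the nondegenerate
representations of $\cla$ on $E$ onto the integrable representations of $\clp$ on $E$.
\end{dfn}

In Meyer's terms this is a weak $C^*$-hull for which the local--global principle
holds. His further requirement on a $C^*$-hull turns out to be automatic; see
remark~\ref{iso}.

We will quote three results.
\begin{enumerate}
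\item[(i)] Two closed submodules of a Hilbert module are equal if they span the same
closed subspace of $E\otimes_\sigma E'$ for every cyclic Hilbert space representation
$\sigma$ (theorem~3.1 in \cite{kl}).
\item[(ii)] If $g\in\clc^{**}$ is a projection and $\{\phi\in S_0(\clc):\phi(g)=0\}$ is
closed, then $g$ is the strong limit of an increasing net in $\clc_+$
(section~3.11 in \cite{pe}).
\item[(iii)] If $h\in\clc^{**}$ is self-adjoint, and $h$ and $h^2$ are continuous
functions on the state space of $\clc$, then $h\in M(\clc)$ (section~4 in \cite{ap}).
\end{enumerate}

Suppose that $X_\clr$ is a locally compact quantum space, and identify it with
$\Rep(\cla)$. An infinite multiple of a member of $\clr$, or of a nondegenerate
representation of $\cla$, is a direct sum of points of $X_\clr$. The intertwiners
between such points are the same for $\clp$ and for $\cla$. So the identification
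extends to all Hilbert spaces and preserves intertwiners. We use one letter for a
member of $\clr$ and for the corresponding representation of $\cla$.

\begin{lmma}\label{gram}
In this situation, let $\pi,\pi_\afa\in\clr$ have vectors $\Omega,\Omega_\afa$. Let the
vectors $\xi_r$ span a core for $\pi$, and let $\xi_{r\afa}\in D(\pi_\afa)$. Suppose
that, along a filter, all inner products between the vectors $\Omega_\afa$ and
$\pi_\afa(p)\xi_{r\afa}$ converge to the corresponding ones for $\pi$. Then
$\lgl\Omega_\afa,\pi_\afa(a)\Omega_\afa\rgl\to\lgl\Omega,\pi(a)\Omega\rgl$ for all
$a\in\cla$.
\end{lmma}
\prf Passing to multiples, we may assume all spaces to be infinite dimensional. Let
$x\in X_\clr$ be a separable summand of $\pi$ containing $\Omega$. The function
$(y,\gamma)\mapsto\lgl\gamma,y(a)\gamma\rgl$ on $X_\clr\times\clh$ is continuous and
invariant under $U(\clh)$. So, given $\eps$, there are $d$, $\delta>0$ and
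$\zeta_1,\ldots,\zeta_n\in D(x)$ with the following property. If $\zeta'_l\in D(y)$, and
the Gram matrix of $(\gamma,y(p_j)\zeta'_l)_{j\leq d,\,l\leq n}$ is within $\delta$ of
that of $(\Omega,x(p_j)\zeta_l)$, then $\lgl\gamma,y(a)\gamma\rgl$ is within $\eps$ of
$\lgl\Omega,x(a)\Omega\rgl$. Cutting down to a separable summand extends this to
$y=\pi_\afa$. Now approximate the $\zeta_l$ in the graph topology by linear combinations
of the $\xi_r$, and take for $\zeta'_l$ the same combinations of the $\xi_{r\afa}$.\qed

\begin{thm}\label{hull}
A class $\clr$ of closed representations of a countably generated unital $*$-algebra
has a $C^*$-hull if and only if $X_\clr$ is a locally compact quantum space. The hull is
then the separable algebra $\cla$ with $\Rep(\cla)=X_\clr$. In particular, a class of
self-adjoint representations has a $C^*$-hull if and only if it is locally compact for
graph convergence.
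\end{thm}
\prf The last statement follows from the first and proposition~\ref{sa}.

{\it Necessity.} A hull gives an equivariant bijection $\Rep(\cla)\to X_\clr$. It is
continuous, since the vectors $\sigma(b)\eta$ with $b\in D(\mu)$ span a core for
$\mu_\sigma$. Conversely, let $x_n\to x_\infty$ in $X_\clr$, and let
$E=C(\mathbb N\cup\{\infty\},\clh)$. Let $\clp$ act pointwise on the functions
$n\mapsto\xi_n\in D(x_n)$ for which every $n\mapsto x_n(p)\xi_n$ is continuous. This is a
closed representation with fibres $x_n$, $n\leq\infty$. It is integrable, because every
representation of $C(\mathbb N\cup\{\infty\})$ is a sum of evaluations. So it equals some
$\mu_\theta$, and the fibres of $\theta$ converge strongly. The bijection is therefore a
homeomorphism. Every representation of $\cla$ is a sum of separable ones, since this
holds in $\clr$. Hence $\cla$ is separable, as in the proof of theorem~\ref{main}, and
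that theorem applies.

{\it Construction of $\mu$.} Now let $X_\clr=\Rep(\cla)$ with $\cla$ separable. The
projections onto the spaces $\Gamma_d(x)$ commute with intertwiners. So they define a
projection $g_d\in M_d(\clw)=M_d(\cla)^{**}$.

We check the hypothesis of (ii). Let $\phi_n\to\phi$ in $S_0(M_d(\cla))$, with
$\phi_n(g_d)=0$. Write $\phi_n=\lgl\zeta_n,x_n(\cdot)\zeta_n\rgl$, where
$\zeta_n\in\clh^d$ is orthogonal to $\Gamma_d(x_n)$. By (\ref{alg}) and normality,
$\phi=\lgl\zeta,x_\om(\cdot)\zeta\rgl$ on $M_d(\clw)$ for a free ultrafilter $\om$. The
range of $x_\om(g_d)$ is spanned by the spaces $\hat t\,\Gamma_d(k)$ for all charts. For
$\beta\in\Gamma_d(k)$, graph convergence gives $\dist(\beta,\Gamma_d(k_n))\to0$ along
$\om$. Since $t_n\Gamma_d(k_n)\subseteq\Gamma_d(x_n)$, we get $\hat t\beta\perp\zeta$. Thus
$\phi(g_d)=0$.

Put $G_d=\{b\in\cla^d:g_db=b\}$. It contains the columns of the net given by (ii), so
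$x(G_d)\clh$ is total in $\Gamma_d(x)$ for each $x$. By (i), the coordinate projection
$G_{d+1}\to G_d$ has dense range. The inverse limit $G$ of these Banach spaces therefore
has dense image in every $G_d$, by the Mittag-Leffler theorem. In particular it has dense
image in $G_1=\cla$.

A sequence $(b_j)$ is in $G$ exactly when $x(b_1)\clh\subseteq D(x)$ and
$x(p_j)x(b_1)=x(b_j)$ for all $x$ and $j$. So $G$ is the graph of a closed representation
$\mu$ of $\clp$ on $\cla$. The density statements show that $\mu_x=x$ for all $x$. Hence
$\sigma\mapsto\mu_\sigma$ is, on each Hilbert space, the bijection described before
lemma~\ref{gram}. Since $(\mu_\theta)_\sigma=\mu_{\theta\otimes_\sigma I}$, every
$\mu_\theta$ is integrable and determines $\theta$.

{\it Surjectivity.} Let $\nu$ be integrable on $E$, and let $\clc$ be the algebra of
`compact' operators on $E$. Let $\clc_0$ be the right ideal spanned by the operators
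$|\xi\rgl\lgl\eta|$ with $\xi\in D(\nu)$. Every nondegenerate Hilbert space representation
$\tau$ of $\clc$ is equivalent to the natural one on some $E\otimes_\sigma E'$, and so gives
a member $\nu^\tau$ of $\clr$. The vectors $\tau(c)\zeta$ with $c\in\clc_0$ span a core for
it, and
\begin{equation}\label{core}
\nu^\tau(p)\tau(c)\zeta=\tau(\nu(p)c)\zeta .
\end{equation}
So intertwiners between the $\tau$ are intertwiners between the $\nu^\tau$. Using the
universal representation, we get a $*$-homomorphism $\theta:\cla\to\clc^{**}$ such that
$\nu^\tau$ corresponds to $\tau\circ\theta$ for every $\tau$.

Let $\phi_\afa\to\phi$ be states of $\clc$, with GNS data $(\tau_\afa,\Omega_\afa)$ and
$(\tau,\Omega)$. By (\ref{core}), lemma~\ref{gram} applies to the vectors
$\tau(c)\Omega$ and $\tau_\afa(c)\Omega_\afa$, $c\in\clc_0$. It gives
$\phi_\afa(\theta(a))\to\phi(\theta(a))$. By (iii), $\theta(\cla)\subseteq M(\clc)$, which
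is the algebra of adjointable operators on $E$. Moreover $\theta$ is nondegenerate,
because every $\tau\circ\theta$ is. Now $\mu_\theta$ and $\nu$ induce the same Hilbert
space representations. Applying (i) to the closures of their truncated graphs in $E^d$,
we get $\mu_\theta=\nu$.\qed

\begin{rmrk}\label{iso}
{\rm Meyer also requires that an isometry $v$ with $v\Gamma(y)\subseteq\Gamma(x)$
intertwine the representations of $\cla$. For $x,y\in X_\clr$, this inclusion says that
the constant sequence $x$ converges to $y$ along $v$, so the requirement follows from
(A1). For modules it follows by passing to Hilbert spaces, and then to multiples and
separable summands.}
\end{rmrk}

For regular operators we can say where the algebra is to be found. Let $\clc$ now be the
universal unital $C^*$-algebra generated by contractions $z_1,\ldots,z_N$. The
$z$-transform identifies $N$-tuples of closed densely defined operators on $\clh$ with the
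points of $\Rep(\clc)$ at which every $I-z_j^*z_j$ is injective. Let $X$ be a nonempty set
of such tuples that is stable under unitary conjugation, countable direct sums, and
restriction to infinite dimensional reducing subspaces. One should think of $X$ as the set
of solutions of a system of relations. With the topology of $\Rep(\clc)$ it is a quantum
space, by proposition~\ref{sa}.

\begin{thm}\label{reg}
The following are equivalent.
\begin{enumerate}
\item There are a separable $C^*$-algebra $\cla$ and regular operators $S_j$ on it such
that $\pi\mapsto(\pi(S_j))_j$ is a homeomorphism of $\Rep(\cla)$ onto $X$.
\item $X$ is locally compact.
\item There are closed ideals $J_0\subseteq J$ in $\clc$ such that $X$ consists of the
representations that vanish on $J_0$ and are nondegenerate on $J$.
\end{enumerate}
In this case $\cla$ is an essential ideal in the unital $C^*$-subalgebra $\cld$ of
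$M(\cla)$ generated by the $z$-transforms of the $S_j$.
\end{thm}
\prf Assume 3, and put $\cla=J/J_0$. Extension of representations is a homeomorphism of
$\Rep(\cla)$ onto $X$. The multiplier $I-z_j^*z_j$ is injective in every nondegenerate
representation of $\cla$, so its square root generates a dense right ideal. Thus $z_j$ is
the $z$-transform of a regular operator, which proves 1. Theorem~\ref{main} shows that 1
implies 2.

Assume 2, so that $X=\Rep(\cla)$. By corollary~\ref{dual}, the inclusion of $X$ in
$\Rep(\clc)$ comes from a unital homomorphism $\theta:\clc\to M(\cla)$. Its range $\cld$ is
weakly dense in $\clw$, because the two have the same intertwiners. It is enough to prove
$\cla\subseteq\cld$, for then we can take $J_0=\ker\theta$ and $J=\theta^{-1}(\cla)$.

Let $\Phi\in\clw^*$ vanish on $\cld$. Write $\Phi=\lgl\eta,\rho(\cdot)\xi\rgl$, where
$\rho(m)=(x_\afa(m))$ acts on an ultraproduct. For $m\in\cld$, the operator $\rho(m)$ agrees
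with $x_\om(m)$ on $T$, so $T$ reduces $\rho(\cld)$. We claim that the representations of
$\cld$ on $T$ and $T^\perp$ are disjoint. Otherwise there are nonzero vectors $\beta\in T$
and $\zeta=(\zeta_\afa)\in T^\perp$ defining the same functional on $\cld$. Apply
lemma~\ref{gram} to the cyclic representation generated by $\beta$ and to the $x_\afa$, using
polynomials in the $z_j,z_j^*$ applied to $\beta$ and $\zeta_\afa$. It gives
$\lgl\beta,x_\om(a)\beta\rgl=\lgl\zeta,x_\om(a)\zeta\rgl=0$ for all $a\in\cla$, which is absurd.

The projection onto $T$ therefore lies in $\rho(\cld)''$, on which $\lgl\eta,\cdot\,\xi\rgl$
vanishes. So $\Lambda\Phi=\lgl\eta,x_\om(\cdot)\xi\rgl$ vanishes on $\cld$, and by normality
$\Lambda\Phi=0$. Thus $\Phi$ vanishes on $\cla$. By the Hahn--Banach theorem,
$\cla\subseteq\cld$.\qed

Recall from \cite{wo2} that regular operators $S_1,\ldots,S_N$ {\em generate} $\cla$ if the
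following holds. Whenever $\pi$ is a nondegenerate representation of $\cla$, $\clb$ is a
nondegenerate $C^*$-algebra on the same space, and every $\pi(S_j)$ comes from a regular
operator on $\clb$, then $\pi$ is a morphism from $\cla$ to $\clb$. The next corollary should
be compared with the generation criteria in that paper.

\begin{crlre}\label{gen}
Let $S_1,\ldots,S_N$ be regular operators on a nonzero separable $\cla$, with $z$-transforms
$z_j$, and let $\cld=C^*(I,z_1,\ldots,z_N)$. The $S_j$ generate $\cla$ if and only if
$\cla\subseteq\cld$ and $\cld/\cla$ has no nonzero unital representation in which all
$I-z_j^*z_j$ are injective.
\end{crlre}
\prf Suppose they generate. Let $\clb$ be the algebra of continuous functions from
$\mathbb N\cup\{\infty\}$ to the compact operators. If $\pi_n,\pi_\infty\in\Rep(\cla)$ and
$\pi_n\to\pi_\infty$ on $\cld$, apply the definition to $\clb$ and
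$\bigoplus_{n\leq\infty}\pi_n$. We get $\pi_n\to\pi_\infty$ on $\cla$. So condition~1 of the
theorem holds for the set of tuples $(\pi(S_j))_j$, and $\cla$ is an essential ideal in
$\cld$.

Suppose $\rho$ is a representation of the excluded kind. We may assume that it acts on $\clh$.
Since $\cla$ is essential, $\rho$ is the limit on $\cld$ of a sequence $\pi_n\in\Rep(\cla)$.
The definition, applied to $\clb$ and $\bigoplus_{n<\infty}\pi_n$, makes $\rho$ nondegenerate
on $\cla$. This is a contradiction.

Conversely, let the two conditions hold, and let $\pi$ and $\clb$ be as in the definition. Then
$\pi(\cld)\subseteq M(\clb)$. For each nondegenerate representation $\sigma$ of $\clb$, all
$I-z_j^*z_j$ are injective in $\sigma\circ\pi$. So $\sigma\circ\pi$ has no nonzero
subrepresentation vanishing on $\cla$. Hence $\pi(\cla)\clb$ is dense in $\clb$.\qed

\section{Examples}

We give one family of examples where the algebra exists, and one example where it does not.
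The first shows that a priori estimates are enough for local compactness. Estimates of this
kind hold for enveloping algebras, with $L$ the Nelson Laplacian, and there the hull is known
(\cite{pi}, \cite{me}). No Lie structure or grading is needed here.

\begin{ppsn}\label{dom}
Fix $L=L^*\in\clp$, a closed set $\Delta\subseteq\mathbb R$, and constants $c_j>0$,
$n_j\in\mathbb N$. Let $\clr$ consist of the representations $\pi$ for which the closure
$L_\pi$ of $\pi(L)$ is self-adjoint with spectrum in $\Delta$,
$D(\pi)=\bigcap_nD(L_\pi^n)$, and
\[
\|\pi(p_j)\xi\|\leq c_j\|(L_\pi+i)^{n_j}\xi\|\quad\mbox{for all }j\mbox{ and }\xi\in D(\pi).
\]
If there is such a representation on a nonzero space, then $\clr$ has a $C^*$-hull. It is
generated by the fields $x\mapsto x(p)f(L_x)$, where $p\in\clp$ and $f\in C_c(\mathbb R)$.
\end{ppsn}
\prf The estimates are uniform, so $\clr$ is a class. Its members are self-adjoint, because
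$D(\pi)$ is a core for each $L_\pi^n$. Let $Q_R\in\clw$ be the field of spectral projections of
$L_x$ for $[-R,R]$. Graph convergence implies strong resolvent convergence of the $L_x$. So local
compactness will follow once each $Q_R$ is precompact.

Let $\clp'$ be obtained from $\clp$ by adjoining an inverse $r$ of $L+i$. Each $\pi\in\clr$
extends to $\clp'$. By induction on word length, every $L^mb$ with $b\in\clp'$ is dominated by a
power of $L+i$, uniformly on $\clr$. Hence the functionals on $\clp'$ given by the unit balls of
the spaces $x(Q_R)\clh$ have a pointwise compact closure $\Sigma$.

The estimates pass to the GNS representation of each $\phi\in\Sigma$. So do the norm bounds on
polynomials in $r,r^*$ that express the spectral condition. The operators $(L\pm i)^n$ map the
GNS domain onto itself. Thus $L$ is essentially self-adjoint there, and this domain is a core for
all powers of the closure. It follows that $\pi_\phi\in\clr$. Now lemma~\ref{check} and
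theorem~\ref{hull} give a hull $\cla$.

A field $m$ as in the statement lies in $\clw$ and satisfies $m=mQ_R$ for large $R$. It is also
strongly continuous. Indeed, let $x_n\to x$, and let $\eta_n$ approximate $f(L_x)\xi$ in the sense
of graph convergence. Then $(L_{x_n}+i)^k(f(L_{x_n})\xi-\eta_n)\to0$ for all $k$, and the
estimates apply. So $(x_\afa(m))$ agrees with $x_\om(m)$ on $T$ and vanishes on $T^\perp$, which
gives $m\in\cla$. An operator intertwining these fields and their adjoints is an intertwiner for
$\clp$. The $C^*$-algebra they generate is therefore weakly dense in $\cla^{**}$, and so equals
$\cla$.\qed

For the quantum complex plane, let $0<q<1$, and let $\clp$ be generated by $\zeta$ with
$\zeta^*\zeta=q^2\zeta\zeta^*$. Take $L=\zeta^*\zeta$. A monomial $p$ of length $n$ satisfies
$p^*p=cL^n$ for a constant $c$, so the estimates are automatic. Let
$\Delta=q^{2\mathbb Z}\cup\{0\}$. The members of $\clr$ are then the direct sums of the
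representation $\zeta=0$ and the weighted shift $\zeta\delta_k=q^k\delta_{k+1}$ on
$\ell_2(\mathbb Z)$. The generators in the proposition give the essential extension
$C_0(\mathbb C_q)$ of the compacts considered in \cite{wo1} and \cite{pa2}.

By contrast, let $X$ be the set of all pairs of self-adjoint operators, with no relation between
them. Suppose there were ideals $J_0\subseteq J$ as in theorem~\ref{reg}. For $0<\eps<1$, the
matrices
\[
z_1=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad z_2=\begin{pmatrix}0&\eps\\\eps&0\end{pmatrix}
\]
give an irreducible representation $\pi_\eps$ of $\clc$. Its infinite multiple is a limit of
points of $X$, so $\pi_\eps$ vanishes on $J_0$. The limit of $\pi_\eps$ as $\eps\to0$ contains the
character $z_1=z_2=0$, which does not vanish on $J$. So for small $\eps$, $\pi_\eps$ is
nondegenerate on $J$, and its infinite multiple lies in $X$. But $I-z_1^2$ is not injective. Thus
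$X$ is not locally compact, and no separable $C^*$-algebra is freely generated by two self-adjoint
regular operators.

\end{document}
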